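\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kron}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cond}{\operatorname{cond}}

\begin{document}
\title{Two lower bounds for the one-body quantum marginal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that scaling a random tensor to prescribed marginals by triangular
matrices can require doubly exponential condition numbers. A random starting
tensor therefore does not remove the diameter barrier in geodesic algorithms
for the one-body quantum marginal problem. We also prove that membership in
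the Kronecker polytope is $\mathsf P$-hard, even for partitions given in
unary. The proofs combine a stability estimate for an additive face of the
polytope with the transformation law of certain minors.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The marginal problem}
Let $a,b,c$ be positive integers. We write a tensor
$T\in\C^a\otimes\C^b\otimes\C^c$ as a matrix with rows $k=1,\dots,c$ and
columns indexed by the \emph{cells} $(i,j)$, where $1\le i\le a$ and
$1\le j\le b$. Its \emph{marginals} are the Hermitian matrices
\[
\rho_A(T)_{ii'}=\sum_{j,k}T_{k,(i,j)}\overline{T_{k,(i',j)}},\quad
\rho_B(T)_{jj'}=\sum_{i,k}T_{k,(i,j)}\overline{T_{k,(i,j')}},\quad
\rho_C(T)=TT^*.
\]
The triples $(\lambda,\mu,\nu)$ of their spectra, in decreasing order, form the
\emph{Kronecker cone} $\Kron=\Kron(a,b,c)$. Its trace one slice is the
\emph{Kronecker polytope}. A triple of partitions lies in $\Kron$ if and only if
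the Kronecker coefficient $g(l\lambda,l\mu,l\nu)$ is positive for some $l\ge1$
\cite{Kl,CHM}.

The one-body quantum marginal problem is the problem of deciding membership in
$\Kron$. B\"urgisser, Christandl, Mulmuley and Walter \cite{BCMW} placed it in
$\mathsf{NP}\cap\mathsf{coNP}$ and raised the possibility that it is in
$\mathsf P$. Positivity of a single Kronecker coefficient is $\mathsf{NP}$-hard
\cite{IMW}, but this gives no lower bound for the cone.

The model case is the Horn cone of spectra of Hermitian matrices $X$, $Y$, $X+Y$.
There membership is in $\mathsf P$ \cite{KT,BI}. Moreover, for partitions given
in unary, membership is equivalent to the generic nonvanishing of a determinant
of polynomial size \cite{Be}, so it can be decided by a fast randomized parallel
algorithm. One may ask whether the Kronecker cone has a criterion of this kind.

\subsection{The scaling problem}\label{sec:scaling}
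Let $\B$ be the group of triples $g=(g^A,g^B,g^C)$ of invertible
lower-triangular matrices, acting on tensors by
$g\cdot T=(g^A\otimes g^B\otimes g^C)T$. Fix a target
$\pi=(\pi_A,\pi_B,\pi_C)\in\Kron$ whose three vectors have sum $N>0$.
We call $g\in\B$ an \emph{$\varepsilon$-scaling} of $T$ to $\pi$ if
\begin{equation}\label{eq:scaling}
\left\|\frac{\rho_X(g\cdot T)}{\|g\cdot T\|^2}-\frac{\diag\pi_X}{N}\right\|
\le\varepsilon,\qquad X=A,B,C.
\end{equation}
We use the Euclidean norm for tensors and the operator norm for marginals.
Almost every $T$ has an $\varepsilon$-scaling for every $\varepsilon>0$. This is
the basis of the algorithms of B\"urgisser, Franks, Garg, Oliveira, Walter and
Wigderson \cite{B18,B19}, which choose $T$ at random and find a scaling in time
polynomial in $1/\varepsilon$. (Reversing the bases gives the upper-triangular
convention of \cite{B18}.)

The three differences in \eqref{eq:scaling} form the gradient of the function
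\begin{equation}\label{eq:KN}
F(g)=\log\|g\cdot T\|-\frac1N\sum_{X,i}\pi_{X,i}\log|g^X_{ii}|,
\end{equation}
which is geodesically convex in the positive definite matrices $(g^X)^*g^X$.
The distance from the identity to $g$ is at least a constant multiple of
$\log\cond g^X$, where $\cond$ is the ratio of the extreme singular values.
We define the \emph{diameter}
\[
\mathcal D(T,\pi,\varepsilon)=\inf\Big\{\max_X\log\cond g^X\;;\
g\text{ is an $\varepsilon$-scaling of $T$ to }\pi\Big\}.
\]
Interior point methods run in time polynomial in the distance to be travelled
and in $\log(1/\varepsilon)$ \cite{HNW}. Since exponentially small $\varepsilon$
suffices to decide membership \cite{BCMW}, the natural route to a polynomial
algorithm is a bound on $\mathcal D$ that is polynomial in the dimensions and in
$\log(1/\varepsilon)$.

Franks and Reichenbach \cite{FR} ruled out such a bound for all tensors, by
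constructing special tensors that are hard to scale to uniform marginals.
Their examples leave the marginal problem untouched, because there the
algorithm chooses the tensor. The question that remains is whether a
polynomial bound holds for a \emph{random} tensor.

\subsection{Results}
Our main result answers this question in the negative. A \emph{Gaussian tensor}
is one with independent standard complex Gaussian entries.

\begin{theorem}\label{thm:diam}
There is an absolute constant $C$ with the following property. Let $m\ge1$ and
\[
a=14m+2,\qquad b=12m+4,\qquad c=ab.
\]
There is an explicit triple of partitions $\pi_m\in\Kron(a,b,c)$, of size
polynomial in $m$, such that the following holds. Let $T=T_0+\sigma G$, where
$T_0$ is any tensor with $\|T_0\|\le1$, $2^{-m}\le\sigma\le1$, and $G$ is Gaussian.
With probability at least $1-2^{-m}$,
\[
\mathcal D(T,\pi_m,\varepsilon)\ \ge\ 2^{m-3}\log(1/\varepsilon)
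\qquad\text{for all }0<\varepsilon\le2^{-Cm}.
\]
\end{theorem}

The choice $T_0=0$, $\sigma=1$ gives a Gaussian tensor. One may also take for
$T_0$ an exact solution of the marginal problem: exponentially small noise then
makes the diameter exponentially large. At $\varepsilon=2^{-Cm}$ the lower bound
is a positive power of $1/\varepsilon$. Thus a method that minimizes
\eqref{eq:KN} by steps of polynomially bounded length needs exponentially many
steps, even from a random start.

The same construction settles the parallel complexity of the decision problem,
under the usual hypotheses.

\begin{theorem}\label{thm:P}
Deciding whether a triple of partitions lies in the Kronecker cone is
$\mathsf P$-hard under logarithmic space reductions, even if the partitions are
given in unary.
\end{theorem}

In particular, the problem is not in $\mathsf{NC}$ unless
$\mathsf P=\mathsf{NC}$. A determinantal criterion of polynomial size,
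constructible in logarithmic space, would imply
$\mathsf P\subseteq\mathsf{RNC}$.

We do not decide whether membership is in $\mathsf P$. Theorem \ref{thm:diam}
concerns the convex program \eqref{eq:KN}, that is, triangular scalings.
It does not apply to algorithms that change the tensor as they run, or that
search over arbitrary invertible matrices.

The faces of $\Kron$ that we use are cut out by Klyachko's basic inequalities
\cite{Kl}. They were studied by Manivel \cite{Ma} and Vallejo \cite{Va}, and
Manivel showed that stable Kronecker coefficients attached to additive tableaux
count lattice points in polytopes. The encoding of a linear system by the margins
of a table is in the spirit of De Loera and Onn \cite{DO} and of \cite{IMW}.
The $\mathsf P$-hardness of linear programming is due to Dobkin, Lipton and Reiss
\cite{DLR}. Ill-conditioned linear systems are also behind the diameter lower
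bounds in \cite{SV,FR}.

\subsection{The structure of the paper}
Section \ref{sec:faces} contains a quantitative form of the basic inequality and
introduces ratios of minors on which $\B$ acts by characters. In Section
\ref{sec:systems} we attach a target to a linear system. Proposition
\ref{prop:stable} states that a tensor whose marginals are close to this target
determines an approximate solution of the system, which can be read off from the
minors. In Section \ref{sec:proofs} we apply this to two systems. One evaluates a
Boolean circuit and gives Theorem \ref{thm:P}. The other doubles a number
repeatedly and gives Theorem \ref{thm:diam}.

\section*{Index of notations}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{0.52\textwidth}|l|}
\hline
$\B$, $\mathcal D$ & the triangular group and the diameter
 & Section \ref{sec:scaling}\\ \hline
$s(e)$, $s_k$ & the level of a cell and of a row
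 & Section \ref{sec:levels}\\ \hline
$\Delta_D$ & the top minor with column set $D$
 & Section \ref{sec:minors}\\ \hline
$R_{e,f}$ & the ratio of minors of two cells on one level
 & Equation \eqref{eq:ratio}\\ \hline
$e_{v,h}$, $f_{v,h}$ & the marked pairs of cells
 & Equation \eqref{eq:marked}\\ \hline
$\pi(M,w)$ & the target attached to the system $Mt=w$
 & Section \ref{sec:target}\\ \hline
\end{tabular}
\end{center}

\section{Additive faces}\label{sec:faces}
From now on $c=ab$, so that tensors are square matrices.

\subsection{Levels}\label{sec:levels}
Fix nonnegative integers $\alpha_1<\dots<\alpha_a$ and $\beta_1<\dots<\beta_b$.
The \emph{level} of the cell $e=(i,j)$ is $s(e)=\alpha_i+\beta_j$. Let
$s_1\le\dots\le s_c$ be the list of these numbers, with repetitions, and call
$s_k$ the level of the row $k$. Each level then contains as many rows as cells.

A weakly decreasing vector $\nu\in\R^c$ is \emph{adapted} if $\nu_c\ge1$ and
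$\nu_k\ge\nu_l+1$ whenever $s_k<s_l$.

\begin{lemma}\label{lem:face}
Let $\nu$ be adapted and let $U=(U_{k,e})$ be unitary. Put
\[
q_e=\sum_k\nu_k|U_{k,e}|^2,\qquad E=\sum_e s(e)q_e-\sum_k s_k\nu_k .
\]
Then $E\ge0$, and $|U_{k,e}|^2\le E$ whenever $s_k\ne s(e)$.
\end{lemma}

\begin{proof}
The matrix $W_{k,e}=|U_{k,e}|^2$ is doubly stochastic. For $x\in\Z$, let
\[
P_x=\{(k,e)\,;\ s_k\le x<s(e)\},\qquad Q_x=\{(k,e)\,;\ s(e)\le x<s_k\}.
\]
There are as many rows as cells of level at most $x$. Hence the sums of $W$ over
$P_x$ and over $Q_x$ have a common value $m_x\ge0$. We have
\[
E=\sum_{k,e}\nu_k\,(s(e)-s_k)\,W_{k,e}
=\sum_{x}\Big(\sum_{P_x}\nu_kW_{k,e}-\sum_{Q_x}\nu_kW_{k,e}\Big).
\]
Every $\nu_k$ occurring in $P_x$ exceeds every $\nu_k$ occurring in $Q_x$ by at
least $1$. Therefore $E\ge\sum_x m_x$. Finally, each pair with $s_k\ne s(e)$
belongs to some $P_x$ or $Q_x$.
\end{proof}

\begin{ex}
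Let $a=b=2$ and $\alpha=\beta=(0,1)$. The levels are $\{(1,1)\}$,
$\{(1,2),(2,1)\}$ and $\{(2,2)\}$. The inequality $E\ge0$ becomes Bravyi's
inequality $\lambda_2+\mu_2\ge\nu_2+\nu_3+2\nu_4$ \cite{Br}. In the case of
equality, $U$ has diagonal blocks of sizes $1,2,1$. The middle block moves
$q_{(1,2)}$ over the interval $[\nu_3,\nu_2]$. Intervals of this kind will carry
the unknowns of our linear systems.
\end{ex}

\subsection{Minors}\label{sec:minors}
Order the cells by increasing level, breaking ties arbitrarily. For a set $D$ of
cells, let $\Delta_D(T)$ be the minor of $T$ with columns $D$ and rows
$1,\dots,|D|$. We put $\Delta_\emptyset=1$.

Suppose that $D$ is a Young diagram, that is, a lower set for the product order
on cells. For $g\in\B$, the submatrix of $g\cdot T$ defining $\Delta_D$ is
obtained from that of $T$ by multiplication by triangular matrices on both
sides. Hence
\begin{equation}\label{eq:semi}
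\Delta_D(g\cdot T)=\prod_{k\le|D|}g^C_{kk}\ \prod_{(i,j)\in D}g^A_{ii}g^B_{jj}
\ \cdot\ \Delta_D(T).
\end{equation}

Let $e=(i,j)$ and $f=(i',j')$ have the same level, and let $D$ be the set of cells
of smaller level. Since $\alpha$ and $\beta$ are strictly increasing, both
$D\cup e$ and $D\cup f$ are Young diagrams. By \eqref{eq:semi}, the ratio
\begin{equation}\label{eq:ratio}
R_{e,f}=\frac{\Delta_{D\cup f}}{\Delta_{D\cup e}}\qquad\text{satisfies}\qquad
R_{e,f}(g\cdot T)=\frac{g^A_{i'i'}\,g^B_{j'j'}}{g^A_{ii}\,g^B_{jj}}\,R_{e,f}(T).
\end{equation}
In particular, it does not change when $T$ is multiplied by a scalar.

\section{Linear systems and marginals}\label{sec:systems}
Let $M=(M_{rv})$ be a $p$-by-$d$ matrix of zeros and ones with no zero column.
Put $n_r=\sum_vM_{rv}$, and let $w\in\R^p$ satisfy $0\le w_r\le n_r$.
We consider the system
\begin{equation}\label{eq:system}
Mt=w,\qquad t\in[0,1]^d.
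\end{equation}

\subsection{Choice of the levels}
To each unknown we attach a closed walk on the integers. Put $\ell_r=p^2+r$ and
$\ell_{-r}=-\ell_r$ for $1\le r\le p$. If the column $v$ has its ones in the rows
$r_1<\dots<r_k$, where $k=k_v$, define the \emph{labels}
\[
(\varrho_{v,1},\dots,\varrho_{v,2k})=(r_1,\dots,r_k,-r_1,\dots,-r_k),
\]
and let $\gamma_{v,h}=\ell_{\varrho_{v,1}}+\dots+\ell_{\varrho_{v,h}}$.
Since $\gamma_{v,2k}=\gamma_{v,0}=0$, we read $h$ modulo $2k$.

The $2k$ numbers $\gamma_{v,h}$ are distinct and lie in $[0,2p^3]$. Indeed, each is
the sum of the first $j$ or the last $j$ of the numbers
$\ell_{r_1}<\dots<\ell_{r_k}$. A sum of $j\ge1$ of these numbers lies in
$(jp^2,(j+1)p^2]$, and so it determines $j$. For $0<j<k$, the first $j$ have a
smaller sum than the last $j$.

The basis of $\C^a$ is indexed by the pairs $(v,h)$. The basis of $\C^b$ is indexed
by the pairs $(\varrho,\iota)$, with $\varrho\in\{\pm1,\dots,\pm p\}$ and
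$\iota\in\{0,1\}$. Thus
\begin{equation}\label{eq:dims}
a=2\sum_{r,v}M_{rv},\qquad b=4p.
\end{equation}
With $L=8p^3$, set
\[
\alpha_{(v,h)}=Lv+\gamma_{v,h},\qquad
\beta_{(\varrho,\iota)}=L(d+1)(\varrho+p)+2p^2-\iota\,\ell_\varrho .
\]
Each of these two lists consists of distinct nonnegative integers. We order the
bases so that both lists increase.

For every $(v,h)$, define the \emph{marked pair} of cells
\begin{equation}\label{eq:marked}
e_{v,h}=\big((v,h-1),(\varrho_{v,h},0)\big),\qquad
f_{v,h}=\big((v,h),(\varrho_{v,h},1)\big).
\end{equation}

\begin{lemma}\label{lem:marked}
The cells $e_{v,h}$ and $f_{v,h}$ have the same level, and no other cell has this
level. Different marked pairs have different levels.
\end{lemma}

\begin{proof}
The levels agree because
$\gamma_{v,h}-\gamma_{v,h-1}=\ell_{\varrho_{v,h}}$.
The level of an arbitrary cell $((v,h),(\varrho,\iota))$ is
\[
L\big((d+1)(\varrho+p)+v\big)+\big(\gamma_{v,h}+2p^2-\iota\,\ell_\varrho\big),
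\]
and the second summand lies in $[0,L)$. So the level determines $\varrho$ and $v$.
For each of the two values of $\iota$, it also determines $h$. Thus a level has at
most two cells. The last claim holds because the labels of one unknown are distinct.
\end{proof}

\subsection{The target}\label{sec:target}
We regard a function on cells as an $a$-by-$b$ table, and call its sums over $j$
and over $i$ its $A$-margin and $B$-margin. Let
\[
q^0_e=2\,(s_c+1-s(e)),
\]
and denote the margins of $q^0$ by $\lambda^0$ and $\mu^0$. For a family of numbers
$\tau=(\tau_{v,h})$, let $q(\tau)$ be the table obtained from $q^0$ by adding
$1-\tau_{v,h}$ at $e_{v,h}$ and $\tau_{v,h}$ at $f_{v,h}$, for all $(v,h)$.

We define $\pi(M,w)=(\lambda,\mu,\nu)$ as follows. The vector $\nu$ lists the
entries of $q(0)$ in decreasing order, and
\[
\lambda_{(v,h)}=\lambda^0_{(v,h)}+1,\qquad
\mu_{(\varrho,1)}=\mu^0_{(\varrho,1)}+w_{|\varrho|},\qquad
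\mu_{(\varrho,0)}=\mu^0_{(\varrho,0)}+n_{|\varrho|}-w_{|\varrho|}.
\]
The vector $\nu$ is adapted. On an unmarked level it is constant and equal to the
value of $q^0$ there. On a marked level it takes the values $q^0+1$ and $q^0$.
The vector $\lambda$ is strictly decreasing. So is $\mu$, because the gaps of
$\mu^0$ are at least $2a>d$. The three vectors have the same sum $N$. This number
is bounded by a polynomial in $p$ and $d$, and it is at least each of
$a,b,c,p,d,s_c$.

By construction, the $A$-margin of $q(\tau)$ at $(v,h)$ and its $B$-margin at
$(\varrho,\iota)$ are
\begin{equation}\label{eq:margins}
\lambda_{(v,h)}+\tau_{v,h}-\tau_{v,h+1},\qquad
\mu_{(\varrho,\iota)}+(2\iota-1)
\Big(\sum_{\varrho_{v,h}=\varrho}\tau_{v,h}-w_{|\varrho|}\Big).
\end{equation}
Whether or not \eqref{eq:system} is solvable, we have
\begin{equation}\label{eq:tight}
\sum_i\alpha_i\lambda_i+\sum_j\beta_j\mu_j=\sum_ks_k\nu_k .
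\end{equation}
For $w=0$ this holds because $\lambda$ and $\mu$ are the margins of $q(0)$. The
left side does not depend on $w$, since the coefficient of $w_r$ in it is
$-\ell_r-\ell_{-r}=0$.

\begin{proposition}\label{prop:exact}
If the system \eqref{eq:system} has a solution, then $\pi(M,w)\in\Kron$.
\end{proposition}

\begin{proof}
Let $t$ be a solution. Choose a unitary matrix $U$ that is block diagonal with
respect to the levels. On the level of $e_{v,h},f_{v,h}$, with the columns in this
order, take the block
\[
\begin{pmatrix}\sqrt{1-t_v}&\sqrt{t_v}\\-\sqrt{t_v}&\sqrt{1-t_v}\end{pmatrix}.
\]
The other blocks are arbitrary. Then $S=\diag(\sqrt\nu)\,U$ satisfies
$\rho_C(S)=\diag\nu$. Two cells that differ in exactly one index have different
levels, so the corresponding columns of $S$ are orthogonal. Hence $\rho_A(S)$ and
$\rho_B(S)$ are diagonal. The squared norms of the columns form the table $q(\tau)$
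with $\tau_{v,h}=t_v$. By \eqref{eq:margins}, its margins are $\lambda$ and $\mu$.
\end{proof}

\subsection{The stability estimate}
The next proposition is a quantitative converse.

\begin{proposition}\label{prop:stable}
There is an absolute constant $C_0$ such that the following holds. Let
$0\le\eta\le N^{-C_0}$, and suppose that the marginals of a tensor $S$ are within
$\eta$ of $\diag\lambda$, $\diag\mu$ and $\diag\nu$. Then there is $t\in[0,1]^d$
with
\[
\|Mt-w\|_\infty\le N^{C_0}\eta .
\]
Moreover, let $e=e_{v,h}$, $f=f_{v,h}$ be a marked pair, let $D$ be the set of
cells of smaller level, and put $k=|D|+1$. Then $\Delta_D(S)\ne0$, and the numbers
\[
\frac1{\nu_k}\left|\frac{\Delta_{D\cup f}(S)}{\Delta_D(S)}\right|^2,\qquad
\frac1{\nu_k}\left|\frac{\Delta_{D\cup e}(S)}{\Delta_D(S)}\right|^2
\]
are within $N^{C_0}\eta$ of $t_v$ and $1-t_v$, respectively.
\end{proposition}

\begin{proof}
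In this proof, $O(x)$ denotes a number or a matrix of norm at most $x$ times an
absolute power of $N$.

Take a polar decomposition $S=(SS^*)^{1/2}U$. Since $SS^*=\diag\nu+O(\eta)$ and
$\nu_c\ge1$, we have
\begin{equation}\label{eq:polar}
S=\diag(\sqrt\nu)\,U+O(\eta).
\end{equation}
Hence the table $q_e=\sum_k\nu_k|U_{k,e}|^2$ has margins $\lambda+O(\eta)$ and
$\mu+O(\eta)$. The sum $\sum_es(e)q_e$ depends only on these margins, so
\eqref{eq:tight} gives $E=O(\eta)$ in Lemma \ref{lem:face}. It follows that
\begin{equation}\label{eq:off}
|U_{k,e}|^2=O(\eta)\qquad\text{whenever }s_k\ne s(e).
\end{equation}

On an unmarked level, $\nu$ is constant, and therefore $q_e=q^0_e+O(\eta)$.
Now consider a marked pair $e,f$ as in the statement. By Lemma \ref{lem:marked},
the rows of its level are $k$ and $k+1$. Put $\tau_{v,h}=|U_{k,f}|^2\in[0,1]$.
Since the rows and columns of $U$ are unit vectors, \eqref{eq:off} gives
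\[
|U_{k,e}|^2=1-\tau_{v,h}+O(\eta),
\]
and then
\[
q_f=q^0_f+\tau_{v,h}+O(\eta),\qquad q_e=q^0_e+1-\tau_{v,h}+O(\eta).
\]
Thus $q=q(\tau)+O(\eta)$. Set $t_v=\tau_{v,1}$. The first formula in
\eqref{eq:margins} shows that $\tau_{v,h}=t_v+O(\eta)$ for all $h$. The second
then shows that $Mt=w+O(\eta)$.

It remains to estimate the minors. Let $U_D$ and $S_D$ be the submatrices with rows
$1,\dots,k-1$ and columns $D$. By \eqref{eq:off}, $U_DU_D^*=1+O(\eta)$. So for
$C_0$ large enough, \eqref{eq:polar} shows that $S_D$ is invertible and
$\|S_D^{-1}\|\le2$. The entries of $S$ in the row $k$ and the columns $D$ are
$O(\sqrt\eta)$. The same is true of the entries in the rows $1,\dots,k-1$ and the
column $f$. The Schur complement formula now gives
\[
\frac{\Delta_{D\cup f}(S)}{\Delta_D(S)}=S_{k,f}+O(\eta)
=\sqrt{\nu_k}\,U_{k,f}+O(\eta).
\]
The same holds with $e$ in place of $f$. Taking squared absolute values completes
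the proof.
\end{proof}

Any tensor can be brought by unitary matrices to a form in which its marginals are
diagonal and decreasing. So Proposition \ref{prop:exact} and the case $\eta=0$ of
Proposition \ref{prop:stable} give
\begin{equation}\label{eq:iff}
\pi(M,w)\in\Kron\quad\Longleftrightarrow\quad
\text{the system \eqref{eq:system} has a solution.}
\end{equation}

\section{Proofs of the lower bounds}\label{sec:proofs}

\subsection{Circuits}
\begin{proof}[Proof of Theorem \ref{thm:P}]
Evaluating a Boolean circuit of NOR gates on given inputs is $\mathsf P$-complete
under logarithmic space reductions \cite{GHR}. We may assume that each gate has two
distinct predecessors: a repeated predecessor can be replaced by a new input with
value $0$.

Introduce an unknown $t_x\in[0,1]$ for each node $x$. For each input, impose the
equation that fixes its value. For each gate $z=\mathrm{NOR}(x,y)$, introduce three
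more unknowns $t'_z,t''_z,t'''_z\in[0,1]$ and impose
\[
t_z+t_x+t'_z=1,\qquad t_z+t_y+t''_z=1,\qquad t_z+t_x+t_y+t'''_z=2.
\]
Suppose that $t_x,t_y\in\{0,1\}$. If one of them is $1$, the first two equations
force $t_z=0$. If both are $0$, the third forces $t_z=1$. In each case the three
extra unknowns have admissible values. Finally, impose $t_x=1$ for the output node.

This is a system of the form \eqref{eq:system}. By induction along the circuit, it
is solvable exactly when the output is $1$. Since $w$ is integral, $\pi(M,w)$ is a
triple of partitions of polynomial size. It is obtained by arithmetic on and
sorting of polynomially bounded integers, so it can be written in unary in
logarithmic space. The theorem follows from \eqref{eq:iff}.
\end{proof}

\subsection{A doubling system}
Fix $m\ge1$. Let $M$ be the square matrix of size $3m+1$ with rows
$r_0,\dots,r_m$ and $r'_j,r''_j$ for $0\le j<m$, whose columns have the following
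supports:
\[
v_0:\{r_0\},\qquad v'_j:\{r_j,r'_j\},\qquad v''_j:\{r_j,r''_j\},\qquad
v_{j+1}:\{r'_j,r''_j,r_{j+1}\}.
\]
It has $7m+1$ ones. By \eqref{eq:dims}, $a=14m+2$ and $b=12m+4$.

The transposed system $M^{\mathsf T}z=u$ is solved by
\begin{equation}\label{eq:double}
\begin{gathered}
z(r_0)=u(v_0),\qquad z(r'_j)=u(v'_j)-z(r_j),\qquad z(r''_j)=u(v''_j)-z(r_j),\\
z(r_{j+1})=2z(r_j)+u(v_{j+1})-u(v'_j)-u(v''_j).
\end{gathered}
\end{equation}
Thus $M$ is invertible, and the entries of $M^{-1}$ have absolute value at most
$2^m$.

Let $t^*$ be the vector with $t^*_{v_0}=0$ and all other coordinates equal to
$1/2$. Put $w=Mt^*$ and $\pi_m=2\pi(M,w)$. By Proposition \ref{prop:exact},
$\pi_m$ is a triple of partitions in $\Kron$. The factor $2$ does not affect
\eqref{eq:scaling}.

Write $R_{v,h}$ for the ratio \eqref{eq:ratio} of the marked pair
$e_{v,h},f_{v,h}$. Call a tensor $T$ \emph{$\Lambda$-regular} if all these ratios
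are defined and satisfy
\[
e^{-\Lambda}\le|R_{v,h}(T)|\le e^{\Lambda}.
\]

\begin{proposition}\label{prop:regular}
There is an absolute constant $C_1$ such that, for every $\Lambda$-regular $T$ and
every $0<\varepsilon\le2^{-C_1m}$,
\[
\mathcal D(T,\pi_m,\varepsilon)\ \ge\
2^m\Big(\tfrac14\log(1/\varepsilon)-10(\Lambda+1)\Big).
\]
\end{proposition}

\begin{proof}
Let $g$ be an $\varepsilon$-scaling, and let $S$ be the positive multiple of
$g\cdot T$ with $\|S\|^2=N$. Since $N$ is polynomial in $m$, Proposition
\ref{prop:stable} applies with $\eta=N\varepsilon$ once $C_1$ is large enough.
The vector $t$ that it provides satisfies
\[
\|t-t^*\|_\infty\le(3m+1)\,2^mN^{C_0+1}\varepsilon.
\]
Increasing $C_1$, we may assume that
$\|t-t^*\|_\infty+N^{C_0}\eta\le\sqrt\varepsilon\le1/4$.
The second part of Proposition \ref{prop:stable} then gives
\begin{equation}\label{eq:sizes}
|R_{v_0,h}(S)|^2\le2\sqrt\varepsilon,\qquad
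\tfrac13\le|R_{v,h}(S)|^2\le3\quad\text{for }v\ne v_0.
\end{equation}

Define
\[
u(v)=\sum_{h=1}^{2k_v}\log\left|\frac{R_{v,h}(S)}{R_{v,h}(T)}\right|,\qquad
z(r)=\sum_{\varrho=\pm r}\log\left|
\frac{g^B_{(\varrho,1),(\varrho,1)}}{g^B_{(\varrho,0),(\varrho,0)}}\right|.
\]
Apply \eqref{eq:ratio} to each term of $u(v)$. The diagonal entries of $g^A$
cancel, because the walk attached to $v$ is closed. What remains is
\[
u=M^{\mathsf T}z .
\]
The sum $u(v_0)$ has two terms, and every other $u(v)$ has at most six. By
\eqref{eq:sizes} and regularity,
\[
u(v_0)\le-\tfrac12\log(1/\varepsilon)+2(\Lambda+1),\qquad
|u(v)|\le6(\Lambda+1)\quad\text{for }v\ne v_0.
\]
The recursion \eqref{eq:double} now gives
\[
z(r_m)\le2^mu(v_0)+18\,(2^m-1)(\Lambda+1)
\le-2^m\Big(\tfrac12\log(1/\varepsilon)-20(\Lambda+1)\Big).
\]
The diagonal entries of $g^B$ are its eigenvalues, so their absolute values lie
between its extreme singular values. Hence $|z(r_m)|\le2\log\cond g^B$, and the
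proposition follows.
\end{proof}

\subsection{Random tensors}
It remains to check that a random tensor is regular.

\begin{lemma}\label{lem:random}
The tensor $T=T_0+\sigma G$ of Theorem \ref{thm:diam} is $10m$-regular with
probability at least $1-2^{-m}$.
\end{lemma}

\begin{proof}
Fix a marked pair $e,f$, and condition on the columns of $T$ in the set $D$ of
cells of smaller level. Almost surely $\Delta_D(T)\ne0$. Expanding along the last
column, we see that $\Delta_{D\cup e}(T)$ and $\Delta_{D\cup f}(T)$ are the values
of one nonzero linear form on the columns $e$ and $f$. Normalize this form to have
norm one. Then $R_{e,f}(T)=Z_f/Z_e$, where each $Z$ is a complex Gaussian variable
with variance $\sigma^2$ and mean of absolute value at most $1$.

The density of $Z$ is at most $1/(\pi\sigma^2)$, and $\mathbb E|Z|^2\le2$. Therefore
\[
\mathbb P\big(|Z|<e^{-5m}\big)\le4^me^{-10m},\qquad
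\mathbb P\big(|Z|>e^{5m}\big)\le2e^{-10m}.
\]
There are $14m+2$ marked pairs. So $T$ fails to be $10m$-regular with probability
at most $2(14m+2)(4^m+2)e^{-10m}\le2^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Choose $C\ge C_1$ so that $\varepsilon\le2^{-Cm}$ implies
\[
10(10m+1)\le\tfrac18\log(1/\varepsilon).
\]
On the event of Lemma \ref{lem:random}, Proposition \ref{prop:regular} with
$\Lambda=10m$ gives
$\mathcal D(T,\pi_m,\varepsilon)\ge2^{m-3}\log(1/\varepsilon)$ for all such
$\varepsilon$.
\end{proof}

\end{document}
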